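\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\title{Multiple zeros of polynomials with coefficients $0$ and $1$:
Asymptotic formulae via a local limit theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent 2020 Mathematics Subject Classification: Primary 11C08; secondary 11B83, 11R18, 60C05.

\noindent Keywords and phrases: Newman polynomials, Multiple zeros, Cyclotomic polynomials, Khintchine's method, Local limit theorem.

\begin{abstract}
Borwein and Mossinghoff posed the problem of finding the least degree $d(m)$ of a polynomial with coefficients $0$ and $1$ that has a zero of order $m$ at $-1$. They proved that $2^m+c_1m\le d(m)\le\frac{103}{96}2^m+c_2$. We show that $d(m)\sim2^m$, and we find the next two terms of the expansion, with error $2^{m/8+o(m)}$. The proof uses Khintchine's probabilistic method, with one free parameter for each coefficient. At a root of unity whose order has $r$ distinct prime factors, the least degree turns out to be $\exp((\kappa m)^{1/r})$ up to a factor polynomial in $m$, with an explicit $\kappa$. We also show that the largest multiplicity of a nonzero root of such a polynomial of degree less than $N$ is $N^{\Theta(1/\log\log N)}$.
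\end{abstract}

\section{Introduction: The problem and its background.}

A \emph{Newman polynomial} is a nonzero polynomial with all coefficients in $\{0,1\}$. We write $d(G)$ for the least degree of a Newman polynomial divisible by $G$, and put $d(m)=d((1+x)^m)$. The problem of determining $d(m)$ was studied by Borwein and Mossinghoff \cite{BM}, who obtained
\begin{equation}\label{BMb}
2^m+c_1m\le d(m)\le\tfrac{103}{96}\,2^m+c_2 .
\end{equation}
These bounds, the best known to us, leave open whether $d(m)\sim 2^m$. Our main result (Theorem \ref{minus}) is the formula
\begin{equation}\label{main}
d(m)=2^m+2^{\lfloor m/2\rfloor+1}+\chi(m)\,2^{\lfloor m/4\rfloor+2}+O\big(2^{m/8}e^{h\log^2m}\big),
\end{equation}
where $h$ is a constant, $\chi(m)=1$ for odd $m$ and $\chi(m)=0$ for even $m$.

The approach is Khintchine's method \cite{Kh}, in the form that Freiman and Granovsky \cite{FG} used for the clustering problem. One builds a model of independent random variables with a free parameter, tunes the parameter so that the required value is the mean, and proves a local limit theorem. Here the random variables are the coefficients of the polynomial. The dimension of the problem grows with $m$, and the characteristic function has many peaks, which may cancel each other. We locate all the peaks and tune the parameters so that they all have the same phase.

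Section 2 fixes the setting. In Section 3 we prove the local limit theorem and choose the parameters. Section 4 contains the proof of (\ref{main}) and a discussion of earlier work. In Sections 5 and 6 the same tools give two further results.

\medskip\noindent (i) If $q>1$ has $r$ distinct prime factors, then the $q$th cyclotomic polynomial $\Phi_q$ satisfies
\[
\log d(\Phi_q^m)=\Big(r!\,m\prod_{p\mid q}\log p\Big)^{1/r}+O(\log m).
\]
Thus the least degree is subexponential in $m$ unless $q$ is a prime power.

\medskip\noindent (ii) The largest multiplicity of a nonzero root of a Newman polynomial of degree less than $N$ lies between $N^{h_1/\log\log N}$ and $N^{h_2/\log\log N}$, for some constants $h_1,h_2>0$.

\section{Mathematical setting and auxiliary facts.}

The letters $p,\ell$ denote primes, $\phi$ is Euler's function, and $\omega(q)$ is the number of distinct primes dividing $q$. Positive constants are denoted by $h,h_1,\dots$. We write $e(u)=e^{2\pi\ii u}$, and $\|u\|$ for the distance from $u$ to $\Z$. For a polynomial $V=\sum V_jx^j$ and a sequence $a$ we put $V^{[\nu]}=V^{(\nu)}/\nu!$ and $\langle a,V\rangle=\sum a_jV_j$. The shift is $(Sa)_j=a_{j+1}$, and $\Delta=S-1$. For a vector $t=(t_q)$ of nonnegative integers let $\Phi^t=\prod_q\Phi_q^{t_q}$. Inequalities and integer parts of vectors are taken coordinatewise.

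Throughout Sections 2 and 3,
\begin{equation}\label{set}
G=\Phi^g\ \text{ divides }\ (x^Q-1)^M,\qquad n=\deg G\ge1,\qquad H=8QM^3 .
\end{equation}
We fix $0<\delta\le1/2$, put $I=\{0,\dots,N-1\}$ and $L=\log N$, and assume that
\begin{equation}\label{stand}
N^\delta\ge H^{50},\qquad N\ \text{is sufficiently large in terms of }\delta .
\end{equation}
All estimates in these two sections are uniform in $G$.

For $q\ne q'$ the resultant of $\Phi_q$ and $\Phi_{q'}$ is $\pm p^{\phi(\min(q,q'))}$ if $q/q'$ or $q'/q$ is a power of a prime $p$, and is $\pm1$ otherwise \cite{Ap}. Define a matrix $T$, indexed by $1\le q,q'\le H$, by $T(q,q)=0$ and
\begin{equation}\label{T}
T(q,q')=\frac{\log|{\rm Res}(\Phi_q,\Phi_{q'})|}{\phi(q)}=
\begin{cases}\log p,& q'=qp^i,\\ \dfrac{\phi(q')}{\phi(q)}\log p,& q=q'p^i,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
If $\zeta$ has order $q$, then $(\Phi^t)^{[t_q]}(\zeta)=\Phi_q'(\zeta)^{t_q}\prod_{q'\ne q}\Phi_{q'}(\zeta)^{t_{q'}}$. The discriminant of $\Phi_q$ is at most $q^{\phi(q)}$ in modulus. Hence
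\begin{equation}\label{norm}
\Big(\prod_{{\rm ord}\,\zeta=q}\big|(\Phi^t)^{[t_q]}(\zeta)\big|\Big)^{1/\phi(q)}\le q^{t_q}e^{(Tt)_q}.
\end{equation}

The sum of the column $q'$ of $T$ is at most
\[
\sum_{p^i\mid q'}\log p+\sum_{p^i\le H}\frac{\log p}{\phi(p^i)}\le\log H+2\sum_{p^i\le H}\frac{\log p}{p^i}\le5\log H .
\]
The last step follows from $\sum_{p^i\le H}\lfloor H/p^i\rfloor\log p=\log H!$. Thus, in the $\ell^1$ norm,
\begin{equation}\label{Tnorm}
|Tt|_1\le5\log H\;|t|_1 .
\end{equation}
For $\lambda\ge10\log H$ we may therefore define
\begin{equation}\label{sigma}
\sigma(\lambda)=\sum_{k\ge0}\lambda^{-k}T^kg,\qquad\text{so that}\qquad \sigma(\lambda)=g+\lambda^{-1}T\sigma(\lambda).
\end{equation}
The coordinates of $\sigma(\lambda)$ are continuous and nonincreasing in $\lambda$, and $|\sigma(\lambda)|_1\le2|g|_1\le2n\le H$. Put
\begin{equation}\label{D}
\lambda_0=\delta L/5,\qquad s=\lfloor\sigma(\lambda_0)\rfloor,\qquad D=\Phi^s .
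\end{equation}
By (\ref{stand}) we have $\lambda_0\ge10\log H$. Note that $G\mid D$, $s_q\le H$ and $\deg D\le H^2$.

We need three facts about a complex polynomial $f$ of degree less than $H$ with $|f|\le A$ on $[0,N]$. Markov's inequality gives
\begin{equation}\label{markov}
|f^{(\nu)}|\le(2H^2/N)^\nu A\ \text{ on }[0,N],\qquad |\Delta^\nu f(0)|\le(2H^2/N)^\nu A .
\end{equation}
Newton's formula $f(j)=\sum_\nu\binom j\nu\Delta^\nu f(0)$ gives, for any polynomial $V$,
\begin{equation}\label{newton}
\sum_jV_j\zeta^jf(j)=\sum_\nu\zeta^\nu V^{[\nu]}(\zeta)\,\Delta^\nu f(0).
\end{equation}
Finally, if $\xi\ne1$ is a root of unity of order at most $H^2$, then $|1-\xi|\ge4/H^2$. Summation by parts then gives, for $f$ and for any other smooth function,
\begin{equation}\label{abel}
\Big|\sum_{j\in I}\xi^jf(j)\Big|\le\frac{H^2}2\Big(\max_{[0,N]}|f|+\int_0^N|f'|\Big).
\end{equation}

\begin{lemma}\label{quasi}
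Let $a_j=\sum_\zeta\zeta^jf_\zeta(j)$, where $\zeta$ runs over the roots of unity of order at most $H$ and $\deg f_\zeta<H$. Then
\[
A:=\max_\zeta\max_{[0,N]}|f_\zeta|\le\frac{64H^2}N\sum_{j\in I}|a_j| .
\]
\end{lemma}

\begin{proof}
Let the maximum be attained at $\xi$. By (\ref{markov}), $|f_\xi|\ge A/2$ on a subinterval of $[0,N]$ of length $N/(4H^2)$. Hence $\sum_{j\in I}|f_\xi(j)|^2\ge A^2N/(32H^2)$. For $\zeta\ne\xi$, (\ref{markov}) and (\ref{abel}) give
$|\sum_{j\in I}(\zeta\bar\xi)^jf_\zeta(j)\overline{f_\xi(j)}|\le3H^4A^2$.
There are at most $H^2$ such $\zeta$, so
\[
A\sum_{j\in I}|a_j|\ge\Big|\sum_{j\in I}a_j\bar\xi^j\overline{f_\xi(j)}\Big|\ge\frac{A^2N}{32H^2}-3H^6A^2\ge\frac{A^2N}{64H^2}.\qedhere
\]
\end{proof}

The next lemma is the classical pigeonhole argument (see \cite{BP,BV}).

\begin{lemma}\label{short}
There is a polynomial $R$ of degree at most $H$, with coefficients in $\{-1,0,1\}$ and $R(0)\ne0$, such that $R(x^v)$ and its reversal are divisible by $G$ for every $v\ge1$.
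\end{lemma}

\begin{proof}
There are $2^{8M^3+1}$ polynomials $V$ of degree at most $8M^3$ with coefficients $0,1$. The vector $(V^{[\nu]}(1))_{\nu<M}$ takes at most $(8M^3+2)^{M^2}\le2^{4M^3}$ values. So two of these polynomials have a difference divisible by $(x-1)^M$. Remove from this difference the largest power of $x$ dividing it, and substitute $x^Q$ for $x$.
\end{proof}

\section{The probabilistic model and the local limit theorem.}

Let $X_j$, $j\in I$, be independent, with $\Pr(X_j=1)=\theta_j$ and $\Pr(X_j=0)=1-\theta_j$. Put $P=\sum_{j\in I}X_jx^j$. The numbers $\theta_j\in(0,1)$ are the free parameters: whether the event $\{G\mid P,\ P\ne0\}$ has positive probability does not depend on them.

Let $\mathbb G$ be the group of $a\in(\R/\Z)^I$ such that $\langle a,V\rangle=0$ for every multiple $V\in\Z[x]$ of $G$ of degree less than $N$. Since $G$ is monic, $\mathbb G$ is the character group of $\Z[x]/(G)\cong\Z^n$. It is a torus with coordinates $a_0,\dots,a_{n-1}$, and
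\begin{equation}\label{inv}
\Pr(G\mid P)=\int_{\mathbb G}\varphi(a)\,da,\qquad\varphi(a)=\prod_{j\in I}\big(1-\theta_j+\theta_je(a_j)\big).
\end{equation}
We split the integral by means of the set
\[
\mathfrak M=\{a\in\mathbb G:\ \max_j\|a_j\|\le\epsilon\},\qquad\epsilon=N^{-\delta/3}.
\]
A point of $\mathfrak M$ is identified with a real sequence satisfying $|a_j|\le\epsilon$.

\begin{lemma}\label{minor}
If $a\in\mathbb G$, then $\max_j\|a_j\|^2\le16H^4N^{-1}\sum_{j\in I}\|a_j\|^2$.
\end{lemma}

\begin{proof}
Let $j\le(N-1)/2$ and $1\le v\le v_0=\lfloor(N-1)/(2H)\rfloor$. Pairing $a$ with $x^jR(x^v)$ gives $\|a_j\|\le\sum_{i=1}^H\|a_{j+iv}\|$. Summing over $v$, we get $v_0\|a_j\|\le H\sum_{i\in I}\|a_i\|$. For $j>(N-1)/2$ use $x^jR(x^{-v})$ instead. Since $v_0\ge N/(4H)$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Let $\mathcal V\subset\R^I$ be the orthogonal complement of the real multiples of $D$ of degree less than $N$. It consists of the real sequences
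\begin{equation}\label{V}
a_j=\sum_{q\le H}\ \sum_{{\rm ord}\,\zeta=q}\zeta^jf_\zeta(j),\qquad\deg f_\zeta<s_q .
\end{equation}

\begin{lemma}\label{major}
$\mathfrak M\subset\mathcal V$.
\end{lemma}

\begin{proof}
Let $a\in\mathfrak M$. Wherever it is defined, $(R(S^v)a)_j$ is an integer of modulus at most $(H+1)\epsilon<1$, so it is zero. Extend $a$ to $\Z$ by the recurrence $R(S)a=0$. For $v\le H+1$ the sequence $R(S^v)a$ satisfies the same recurrence and vanishes at $H$ consecutive places. Hence it vanishes identically.

So the minimal polynomial $C_a$ of the sequence $a$ divides $R(x^v)$ for all $v\le H+1$. If $C_a(\zeta)=0$, then $\zeta,\zeta^2,\dots,\zeta^{H+1}$ are roots of $R$, and two of them coincide. Thus $\zeta$ is a root of unity of order at most $H$, and $a$ has the form required in Lemma \ref{quasi}.

The sequence $b=G(S)a$ is integral at $H$ consecutive places. The extreme coefficients of $R$ are $\pm1$, so $b$ is integral on all of $\Z$. Its minimal polynomial $C_b=C_a/\gcd(C_a,G)$ therefore has rational coefficients, and $C_b=\Phi^c$ for some vector $c$. Put $t=g+c$. Then $\Phi^t={\rm lcm}(C_a,G)$, and it suffices to prove that $t\le s$.

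Suppose that $c_q\ge1$. Then $\deg f_\zeta=t_q-1$ for every $\zeta$ of order $q$. Let $E=\Phi^t/\Phi_q$. The sequence $E(S)a=(C_b/\Phi_q)(S)b$ is integral. By (\ref{newton}) it equals $\sum_{{\rm ord}\,\zeta=q}\gamma_\zeta\zeta^j$, where
\[
\gamma_\zeta=\zeta^{t_q-1}E^{[t_q-1]}(\zeta)\,\Delta^{t_q-1}f_\zeta(0)\ne0 .
\]
The numbers $q\gamma_\zeta=\sum_{0\le j<q}(E(S)a)_j\zeta^{-j}$ form a full set of conjugates of a nonzero algebraic integer. Their product is thus at least $1$ in modulus. Now (\ref{norm}), (\ref{markov}), Lemma \ref{quasi} and (\ref{stand}) give
\[
1\le64H^3\epsilon\,(2H^3/N)^{t_q-1}e^{(Tt)_q}\le\exp\big((Tt)_q-\lambda_0t_q\big).
\]
Hence $t_q\le\lambda_0^{-1}(Tt)_q$ if $c_q\ge1$, while $t_q=g_q$ if $c_q=0$. In both cases $t\le g+\lambda_0^{-1}Tt$. Iterating this inequality and using (\ref{Tnorm}), we obtain $t\le\sigma(\lambda_0)$. Since $t$ is integral, $t\le s$.
\end{proof}

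Khintchine's equation for the free parameter says that the mean equals the required value. In our problem it takes the form
\begin{equation}\label{mean}
\sum_{j\in I}\theta_jx^j\equiv Y\pmod D\quad\text{in }\R[x],
\end{equation}
where $Y\in\Z[x]$ is some multiple of $G$ of degree less than $N$. The congruence is taken modulo $D$, and not only modulo $G$, in order to control the phase of $\varphi$ on all of $\mathfrak M$.

\begin{thm}[Local limit theorem]\label{llt}
Suppose that $N^{\delta-1}\le\theta_j\le1-N^{\delta-1}$ for all $j$ and that (\ref{mean}) holds. Put $B^2(a)=\sum_j\theta_j(1-\theta_j)a_j^2$. Then, as $N\to\infty$,
\[
\Pr(G\mid P)\sim\int_{\mathfrak M}e^{-2\pi^2B^2(a)}\,da\ \ge\ \tfrac12(2N)^{-H^2}.
\]
Moreover, $d(G)<N$.
\end{thm}

\begin{proof}
We first bound the integral from below. Write $x^j$ modulo $G$ in Newton's form, with nodes at the roots of $G$. The divided difference of order $k$ is a sum of $\binom jk$ numbers of modulus $1$. So for $j<N$ the moduli of the coefficients of the remainder add up to at most $\sum_{k<n}(2N)^k\le(2N)^n$. Consequently, if $|a_i|\le N^{-1}(2N)^{-n}$ for all $i<n$, then $|a_j|\le1/N$ for all $j\in I$. Such points lie in $\mathfrak M$ and satisfy $e^{-2\pi^2B^2}\ge1/2$. Their measure is at least $(2N)^{-n(n+1)}\ge(2N)^{-H^2}$, which proves the bound. By (\ref{stand}), any error of size $O(\exp(-N^{\delta/6}))$ is negligible in comparison.

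Let $a\notin\mathfrak M$. We have
\[
|1-\theta_j+\theta_je(a_j)|^2=1-4\theta_j(1-\theta_j)\sin^2\pi a_j\le\exp\big(-8N^{\delta-1}\|a_j\|^2\big).
\]
By Lemma \ref{minor}, $|\varphi(a)|\le\exp(-N^\delta\epsilon^2/(4H^4))\le\exp(-N^{\delta/6})$.

Let $a\in\mathfrak M$. By Lemma \ref{major} and (\ref{mean}), $\sum_j\theta_ja_j=\langle a,Y\rangle$. This is an integer, because $a\in\mathbb G$. Hence
\[
\varphi(a)=\prod_j\mathbb E\,e\big(a_j(X_j-\theta_j)\big)=\exp\big(-2\pi^2B^2(a)(1+O(\epsilon))\big),
\]
where we used Taylor's formula and $\mathbb E|X_j-\theta_j|^3\le\theta_j(1-\theta_j)$. If $B^2\le\epsilon^{-1/2}$, this equals $(1+O(\epsilon^{1/2}))e^{-2\pi^2B^2}$. Otherwise both $|\varphi(a)|$ and $e^{-2\pi^2B^2}$ are at most $\exp(-N^{\delta/6})$. Substitution in (\ref{inv}) gives the asymptotic formula.

Finally, $\Pr(P=0)\le\exp(-N^\delta)$ is negligible too. So some nonzero $P$ is divisible by $G$.
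\end{proof}

It remains to solve (\ref{mean}). We first construct $Y$, one derivative at a time, in the manner of nearest plane rounding \cite{Ba}. A \emph{chain} from $t^0$ to $s$ is a sequence of integer vectors in which each step raises one coordinate by $1$. A step is denoted by $(q,\nu,t)$ if it starts at the vector $t$ and raises $t_q$ from $\nu$ to $\nu+1$.

\begin{lemma}\label{round}
Let a chain from $t^0$ to $s$ be given, together with $Y_0\in\Z[x]$ and polynomials $W_q\in\R[x]$, $q\le H$. Then there is $Y\in Y_0+\Phi^{t^0}\Z[x]$, with $\deg Y<\deg D$, such that for every step $(q,\nu,t)$ and every $\zeta$ of order $q$,
\begin{equation}\label{rd}
|(Y-W_q)^{[\nu]}(\zeta)|\le q^{\nu+2}e^{(Tt)_q}.
\end{equation}
\end{lemma}

\begin{proof}
Start with the remainder of $Y_0$ modulo $\Phi^{t^0}$. At the step $(q,\nu,t)$ we add $\Phi^tV$, where $V\in\Z[x]$ and $\deg V<\phi(q)$. This does not affect the derivatives treated at earlier steps. It changes $Y^{[\nu]}(\zeta)$ by an arbitrary element of the ideal $\mathfrak a=(\Phi^t)^{[\nu]}(\zeta)\,\Z[\zeta]$.

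By Minkowski's convex body theorem, $\mathfrak a$ contains an element $\alpha\ne0$ all of whose conjugates are at most $({\rm Norm}(\mathfrak a)\,|{\rm disc}\,\Phi_q|^{1/2})^{1/\phi(q)}$ in modulus. By (\ref{norm}) this is at most $q^{\nu+1/2}e^{(Tt)_q}$. The elements $\alpha\zeta^i$, $0\le i<\phi(q)$, lie in $\mathfrak a$ and form a basis of $\mathbb Q(\zeta)\otimes\R$. Expand the current value of $(Y-W_q)^{[\nu]}(\zeta)$ in this basis and subtract the integer parts of its coordinates. This gives (\ref{rd}) for all conjugates of $\zeta$ at once.
\end{proof}

We look for parameters close to a periodic profile. Let $k\le H$ divide $N$, and let $\rho_j=\sum_{\xi^k=1}\hat\rho(\xi)\xi^j$ be a sequence of period $k$ with values in $[0,1]$. Define the real polynomials
\begin{equation}\label{W}
W=\sum_{j\in I}\rho_jx^j,\qquad W_q=\sum_{j\in I}\ \sum_{{\rm ord}\,\xi=q}\hat\rho(\xi)\xi^jx^j\quad(q\mid k),
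\end{equation}
and put $W_q=0$ if $q\nmid k$.

\begin{prop}[Choice of the free parameters]\label{choice}
Let $K\ge1$, and let $Y\in\Z[x]$ be a multiple of $G$ of degree less than $N$. Suppose that
\begin{equation}\label{c1}
(2H^2/N)^\nu\,|(Y-W_q)^{[\nu]}(\zeta)|\le K
\end{equation}
for all $q\le H$, all $\nu<s_q$ and all $\zeta$ of order $q$. Suppose also that
\begin{equation}\label{c2}
N\min(\rho_j,1-\rho_j)\ge N^\delta+H^{12}K\qquad\text{for all }j .
\end{equation}
Then $d(G)<N$.
\end{prop}

\begin{proof}
Let $a\in\mathcal V$ be as in (\ref{V}), and let $A$ be as in Lemma \ref{quasi}. Consider the contribution to $\langle a,Y-W\rangle$ of one root $\zeta$ of order $q$. By (\ref{newton}), (\ref{markov}) and (\ref{c1}), the polynomial $Y-W_q$ contributes at most $HKA$. The coefficients of $W-W_q$ are sums of at most $H$ terms $\hat\rho(\xi)\xi^j$ with $|\hat\rho(\xi)|\le1$ and $\xi\zeta\ne1$. By (\ref{abel}) it contributes at most $2H^5A$. There are at most $H^2$ roots, so Lemma \ref{quasi} gives
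\[
|\langle a,Y-W\rangle|\le3H^7KA\le\frac{H^{12}K}N\sum_{j\in I}|a_j| .
\]
By the Hahn--Banach theorem there is $w\in\R^I$, with $|w_j|\le H^{12}K/N$, such that $\sum a_jw_j=\langle a,Y-W\rangle$ for all $a\in\mathcal V$. The parameters $\theta_j=\rho_j+w_j$ then satisfy (\ref{mean}). By (\ref{c2}), Theorem \ref{llt} applies to them.
\end{proof}

\begin{cor}\label{gen}
Let $G$ and $H$ be as in (\ref{set}), with $H$ larger than an absolute constant. If $\lambda\ge20\log H$ and $\sigma_1(\lambda)<1$, then $d(G)\le H^{90}e^\lambda$.
\end{cor}

\begin{proof}
Take $\delta=1/2$ and $N=\lceil H^{90}e^\lambda\rceil$. Then (\ref{stand}) holds and $\lambda_0\le\lambda$. Take $k=1$, $\rho_j=1/2$, $Y_0=0$ and $t^0=\lfloor\sigma(\lambda)\rfloor$. Thus $g\le t^0\le s$ and $t^0_1=0$.

For each pair $(q,\nu)$ with $t^0_q\le\nu<s_q$ choose $\lambda_{q,\nu}\in[\lambda_0,\lambda]$ such that $\sigma_q(\lambda_{q,\nu})=\nu+1$. Listing the pairs in order of decreasing $\lambda_{q,\nu}$ gives a chain from $t^0$ to $s$. At the step $(q,\nu,t)$ we have $t\le\sigma(\lambda_{q,\nu})$, because $\sigma$ is nonincreasing. Hence, by (\ref{sigma}),
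\[
(Tt)_q\le\lambda_{q,\nu}\,\sigma_q(\lambda_{q,\nu})\le\lambda(\nu+1).
\]
Let $Y$ be given by Lemma \ref{round}. For $\nu\ge t_q^0$ the left side of (\ref{c1}) is at most $H^2e^\lambda(2H^3e^\lambda/N)^\nu\le H^2e^\lambda$. For $\nu<t^0_q$ it is zero, since then $q\ne1$ and $W_q=0$. So Proposition \ref{choice} applies with $K=H^2e^\lambda$.
\end{proof}

\section{Application 1: Zeros at $-1$ and at roots of unity of prime order.}

Fix a prime $p$ and a power $k=p^c$ with $c\ge1$. We identify $y\in\Z^k$ with the polynomial $y(x)=\sum_{j<k}y_jx^j$, and read the indices modulo $k$. Call $y$ \emph{admissible} if $y\ge0$, $y\ne0$ and
\[
y(x)\equiv\Phi_p(x)^mV(x)\pmod{x^k-1}\qquad\text{for some }V\in\Z[x].
\]
Let $\Omega_k(m)$ be the minimum of $\max_jy_j$ over all admissible $y$. The next theorem reduces the determination of $d(\Phi_p^m)$ to this problem, whose dimension does not depend on $m$.

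\begin{thm}\label{red}
There is a constant $h=h(k)$ such that, for all large $m$,
\[
k\,\Omega_k(m)-k\le d(\Phi_p^m)\le k\,\Omega_k(m)+p^{m/k}e^{h\log^2m}.
\]
\end{thm}

\begin{proof}
Reduce a Newman multiple of $\Phi_p^m$ of degree $d$ modulo $x^k-1$. The result is an admissible vector with entries at most $d/k+1$. This gives the lower bound.

We have $|\Phi_p(\xi)|<p$ for every $k$th root of unity $\xi\ne1$. So all entries of $\Phi_p^m$ modulo $x^k-1$ are $(1+o(1))p^m/k$, and $k\Omega_k(m)\le(1+o(1))p^m$. Let $y$ be an optimal vector. Since $y(1)$ is a positive multiple of $p^m$, it follows that
\begin{equation}\label{flat}
y(1)=p^m,\qquad y_j=(1+o(1))p^m/k\quad\text{for all }j .
\end{equation}

We apply Section 3 with $G=\Phi_p^m$, $H=8pm^3$ and $\delta=1/(2k)$. Put
\[
K=p^{m/k}e^{h_1\log^2m},\qquad N=k\big(\Omega_k(m)+\lceil2H^{12}K\rceil\big),\qquad\rho_j=ky_j/N,
\]
where $h_1$ is chosen below. For large $m$ we have $p^m\le N\le2p^m$ and $N^\delta\le K$. Conditions (\ref{stand}) and (\ref{c2}) hold, by (\ref{flat}). Also $W_q(\zeta)=y(\zeta)$ if $\zeta$ has order $q\mid k$, and $W_p=0$.

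Since $\lambda_0$ is of order $m$, (\ref{Tnorm}) and (\ref{sigma}) give $|s-g|_1=O(\log m)$. Hence, for all $t\le s$ and all $q$,
\begin{equation}\label{Ts}
(Tt)_q\le m\,T(q,p)+h_2\log^2m,
\end{equation}
where $h_2$ does not depend on $h_1$. The entry $T(q,p)$ is nonzero only in three cases:
\begin{itemize}
\item $q=1$, where it equals $\log p$;
\item $q=p^i$ with $i\ge2$, where it equals $p^{1-i}\log p$;
\item $q$ belongs to $\mathcal K=\{p\ell^i\le H:\ \ell\ne p,\ i\ge1\}$.
\end{itemize}

We make $Y$ vanish at the roots of order $q\in\mathcal K$. Put $E=\prod_{q\in\mathcal K}\Phi_q^{s_q}$ and $E_1=(x^k-1)/\Phi_p$. By (\ref{T}) their resultant is $\pm1$, so $EV_1\equiv1\pmod{E_1}$ for some $V_1\in\Z[x]$. With $V$ as in the definition of admissibility, let $Y_0=\Phi_p^mVEV_1$. Then $Y_0\equiv y\pmod{x^k-1}$. Define
\[
t^0_p=m,\qquad t^0_q=s_q\ \ (q\in\mathcal K),\qquad t^0_q=\min(1,s_q)\ \ (q\mid k,\ q\ne p),
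\]
and $t^0_q=0$ otherwise. Apply Lemma \ref{round} to any chain from $t^0$ to $s$. The resulting $Y$ is a multiple of $G$.

We check (\ref{c1}). For $\nu<t_q^0$ its left side is zero by construction. For a step $(q,\nu,t)$ we have $q\notin\mathcal K$, and by (\ref{rd}) and (\ref{Ts}) the left side is at most
\[
H^2(2H^3/N)^\nu\,e^{mT(q,p)}\,e^{h_2\log^2m}.
\]
If $q\mid k$, then $\nu\ge1$ and $e^{mT(q,p)}\le p^m\le N$. If $q\nmid k$, then $e^{mT(q,p)}\le p^{m/k}$. In both cases the bound is at most $K$, provided $h_1$ is large enough. Proposition \ref{choice} now gives $d(G)<N$.
\end{proof}

Clearly $\Omega_p(m)=p^{m-1}$. So for every prime $p$,
\begin{equation}\label{prime}
d(\Phi_p^m)=p^m+O\big(p^{m/p}e^{h\log^2m}\big).
\end{equation}
In particular $d(m)\sim2^m$. Taking $p=2$ and $k=8$ gives two more terms.

\begin{thm}\label{minus}
For all large $m$,
\[
-8\le d(m)-2^m-2^{\lfloor m/2\rfloor+1}-\chi(m)\,2^{\lfloor m/4\rfloor+2}\le2^{m/8}e^{h\log^2m}.
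\]
\end{thm}

\begin{proof}
By Theorem \ref{red} it suffices to show that, for large $m$,
\begin{equation}\label{O8}
8\,\Omega_8(m)=2^m+2^{\lfloor m/2\rfloor+1}+\chi(m)\,2^{\lfloor m/4\rfloor+2}.
\end{equation}
By (\ref{flat}) we need only consider $y\equiv(1+x)^mV\pmod{x^8-1}$ with $V(1)=1$. Put $z_j=y_j-y_{j+4}$. Since $y(1)=2^m$ and $y(-1)=0$,
\begin{equation}\label{ymax}
8\max(y_j,y_{j+4})=2^m+2\,{\rm Re}\big(\ii^{-j}y(\ii)\big)+4|z_j| .
\end{equation}
The Gaussian integer $V(\ii)$ is congruent to $1$ modulo $1+\ii$. So either it is a unit or $|V(\ii)|\ge\sqrt5$. In the second case (\ref{ymax}) is at least $2^m+\sqrt{10}\,2^{m/2}$ for some $j$, which exceeds the right side of (\ref{O8}). In the first case a cyclic shift of $y$ makes $V(\ii)=1$. Then $V$ ranges over $1+(x-1)(x^2+1)\Z[x]$.

Let $\zeta=e(1/8)$ and $\varpi=1+\zeta$. In $\Z[\zeta]$ the elements $\zeta-1$, $\zeta^2+1$ and $2$ are unit multiples of $\varpi$, $\varpi^2$ and $\varpi^4$ respectively. Moreover $\varpi^4=2\zeta^2(3+2\sqrt2)$, and $3+2\sqrt2\equiv1\pmod2$. Write $m=4u+b$ with $0\le b\le3$. Then the possible values of $y(\zeta)=\varpi^mV(\zeta)$ are exactly
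\[
2^u\zeta^{2u}\beta,\qquad\beta=\sum_{j=0}^3\beta_j\zeta^j\in\varpi^b+\varpi^{b+3}\Z[\zeta].
\]
Comparing coefficients gives $z_{2u+j}=2^u\beta_j$ for $0\le j\le3$. By (\ref{ymax}),
\[
8\max_jy_j=2^m+\max_{0\le j\le3}\Big(2^{m/2+1}\cos\frac{\pi(b-2j)}4+2^{u+2}|\beta_j|\Big).
\]
Call $j$ \emph{critical} if $|b-2j|\le1$. The first term in the bracket equals $2^{\lfloor m/2\rfloor+1}$ for critical $j$, and is nonpositive for the other $j$.

If $b$ is odd, then $\beta\equiv\varpi^b\pmod2$, so the critical $\beta_j$ are odd. Therefore the right side of (\ref{O8}) is a lower bound for every $b$. It is attained, for large $m$, by the following choices.
\[
\begin{array}{c|c|c|c}
b&\text{critical }j&\beta&(\beta_0,\beta_1,\beta_2,\beta_3)\\\hline
0&0&1-\varpi^3&(0,-3,-3,-1)\\
1&0,1&\varpi&(1,1,0,0)\\
2&1&\varpi^2-2\varpi&(-1,0,1,0)\\
3&1,2&\varpi^3-2\varpi(1+\zeta^2)&(-1,1,1,-1)
\end{array}
\]
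For these choices $y_j=2^{m-3}+O(2^{m/2})>0$, so $y$ is admissible.
\end{proof}

\begin{rem}
We do not determine $d(m)$ exactly, and the proof does not exhibit the polynomials. Theorem \ref{red} with larger $k$ determines $d(m)$ within $e^{\varepsilon m}$, for any fixed $\varepsilon>0$, in terms of a lattice problem of fixed dimension.
\end{rem}

\noindent{\bf Historical remarks}

\medskip\noindent The zeros of Newman polynomials were studied systematically by Odlyzko and Poonen \cite{OP}. The closest work to ours is \cite{BM}. Besides (\ref{BMb}), it shows that a greedy construction is optimal exactly for $m\le5$, and it examines the products $\prod(1+x^{e_i})$ in which the $e_i$ are odd and have distinct subset sums.

The principle that a zero of high order forces further zeros at roots of unity, through the norms of algebraic integers, was used by Bombieri and Vaaler \cite{BV} and, for coefficients $\pm1$, by Boyd \cite{Bo}; see also \cite{BGPW}. Lemma \ref{nec} below is an iterated form of this principle, and Lemma \ref{major} is a dual form.

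Freiman and Litsyn \cite{FL} found the asymptotic number of polynomials with coefficients $\pm1$ and a zero of fixed order at $1$. In their work the dimension is fixed. Independent variables with unequal means were used to count integer points in high dimension by Barvinok and Hartigan \cite{BH}. Kuperberg, Lovett and Peled \cite{KLP} derived existence theorems from a local limit theorem in growing dimension. Our use of short relations in Lemma \ref{minor} follows their idea of local decoding. Their hypotheses leave the characteristic function with essentially one peak, whereas we have to align many.

\section{Application 2: Zeros at arbitrary roots of unity.}

We begin with a necessary condition.

\begin{lemma}\label{nec}
Let $P$ be a Newman polynomial of degree less than $N$, and let $\mu_q$ be the multiplicity of $\Phi_q$ in $P$. Then, for all $Q,r\ge1$,
\[
r!\sum_{q\mid Q,\ \omega(q)=r}\mu_q\prod_{p\mid q}\log p\le(\log N+\log Q)^r .
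\]
\end{lemma}

\begin{proof}
Let $\zeta$ have order $q$. The algebraic integer $P^{[\mu_q]}(\zeta)$ is nonzero, and it is divisible by $\prod_{q'\ne q}\Phi_{q'}(\zeta)^{\mu_{q'}}$. Its conjugates are at most $N^{\mu_q+1}$ in modulus. Taking norms and using the values of the resultants, we get $(\mu_q+1)\log N\ge\sum_{p,\,i\ge1}\mu_{qp^i}\log p$. For $q\mid Q$ we have $\sum_{p^i\mid Q/q}\log p\le\log Q$. Therefore
\[
(\log N+\log Q)(\mu_q+1)\ge\sum_{p^i\mid Q/q}(\mu_{qp^i}+1)\log p .
\]
Apply this $r$ times, starting from $q=1$, where $\mu_1=0$ because $P(1)>0$. Each $q\mid Q$ with $\omega(q)=r$ is reached in $r!$ ways.
\end{proof}

Let $F=\Phi^f$ be a fixed nonconstant product of cyclotomic polynomials with $F(1)\ne0$. Put
\[
Q={\rm lcm}\{q:f_q>0\},\qquad r=\min\{\omega(q):f_q>0\},\qquad\kappa=r!\sum_{\omega(q)=r}f_q\prod_{p\mid q}\log p .
\]

\begin{thm}\label{all}
There is a constant $h=h(F)$ such that, for all large $m$,
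\[
Q^{-1}\exp\big((\kappa m)^{1/r}\big)-1\le d(F^m)\le m^h\exp\big((\kappa m)^{1/r}\big).
\]
\end{thm}

\begin{proof}
The lower bound is Lemma \ref{nec} with $N=d(F^m)+1$.

For the upper bound take $G=F^m$ and $M=m\max f_q$ in (\ref{set}), so that $g=mf$ and $H=O(m^3)$. The number $(T^kf)_1$ is a weighted sum over paths $1=q_0,q_1,\dots,q_k$ with $f_{q_k}>0$, in which each step changes the exponent of one prime. There are no such paths for $k<r$. For $k=r$ each step introduces a full prime power factor of $q_r$, so $(T^rf)_1=\kappa$.

Let $k=r+1$. A prime not dividing $q_k$ would need two extra steps, so only the primes of $q_k$ occur. At most one of them, say $p$, is changed twice, first to an exponent $i$ and then to its final exponent $i_0$. By (\ref{T}), for $i>i_0$ the weight of the path contains the factor $p^{i_0-i}$. Hence $(T^{r+1}f)_1=O(1)$, uniformly in $H$.

Now let $\lambda=(\kappa m)^{1/r}+h_1$. By (\ref{Tnorm}), the terms with $k\ge r+2$ contribute $O(m(\log H/\lambda)^{r+2})=o(m\lambda^{-r-1})$ to $\sigma_1(\lambda)$. Thus, for large $m$,
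\[
\sigma_1(\lambda)\le\kappa m\lambda^{-r}\Big(1+\frac{h_2}\lambda\Big)\le\Big(1-\frac{h_1}\lambda\Big)\Big(1+\frac{h_2}\lambda\Big),
\]
where $h_2$ depends only on $F$. With $h_1=h_2$ we get $\sigma_1(\lambda)<1$, and Corollary \ref{gen} applies.
\end{proof}

For example, $\log d((x^2-x+1)^m)=\sqrt{2m\log2\log3}+O(\log m)$. Inverting Theorem \ref{all} for $F=\Phi_q$ gives the following.

\begin{cor}
Fix $q>1$ and put $r=\omega(q)$. The largest multiplicity of a primitive $q$th root of unity as a zero of a Newman polynomial of degree less than $N$ is
\[
\frac{\big(\log N+O(\log\log N)\big)^r}{r!\,\prod_{p\mid q}\log p}.
\]
\end{cor}

\begin{rem}
No other nonzero complex number $\alpha$ can have unbounded multiplicity. Indeed, $1$ is never a zero, and a nonzero root $\alpha$ of a Newman polynomial is an algebraic unit. If it is not a root of unity, Kronecker's theorem gives a conjugate $\alpha'$ with $|\alpha'|<1$. Jensen's formula on a circle of radius $u\in(|\alpha'|,1)$ then bounds the multiplicity $\mu$ by $(u/|\alpha'|)^\mu\le1/(1-u)$.
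\end{rem}

\section{Application 3: The largest multiplicity of a zero.}

Let $\mu^*(N)$ be the largest multiplicity of a nonzero complex root of a Newman polynomial of degree less than $N$. The zero at $-1$ gives $\mu^*(N)\ge\log_2N-O(1)$. On the unit circle, the theorem of Borwein, Erd\'elyi and K\'os \cite{BEK} bounds the multiplicity by $O(\sqrt N)$. We know of no better earlier bounds. Since Corollary \ref{gen} is uniform in $G$, we may let the order of the root grow with $N$.

\begin{thm}
There are absolute constants $h_1,h_2>0$ such that, for all large $N$,
\[
\exp\Big(\frac{h_1\log N}{\log\log N}\Big)\le\mu^*(N)\le\exp\Big(\frac{h_2\log N}{\log\log N}\Big).
\]
\end{thm}

\begin{proof}
Write $L=\log N$. For the lower bound, let $Q$ be the product of the first $r$ primes, and put $m=4^{r-1}$, $G=\Phi_Q^m$, $H=8Qm^3$ and $\lambda=20\log H$. As in the proof of Theorem \ref{all}, $(T^kg)_1=0$ for $k<r$. So by (\ref{Tnorm}),
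\[
\sigma_1(\lambda)\le m\sum_{k\ge r}4^{-k}=\tfrac13 .
\]
Corollary \ref{gen} gives $d(G)\le H^{110}$ for large $r$. By the prime number theorem, $\log H\sim r\log r$. The largest $r$ with $H^{110}<N$ therefore satisfies $r\sim L/(110\log L)$, and $\mu^*(N)\ge4^{r-1}$.

For the upper bound, let $\alpha\ne0$ be a root of multiplicity $\mu$ of a Newman polynomial $P$ of degree less than $N$. Suppose first that $\alpha$ is not a root of unity. Dobrowolski's theorem \cite{Do} implies that a nonzero algebraic integer of degree at most $N$ which is not a root of unity has Mahler measure at least $\exp(h_3L^{-3})$. The Mahler measure of $P$ is at most $\sqrt N$. Hence $\mu=O(L^4)$.

Suppose now that $\alpha$ has order $q$, and put $r=\omega(q)\ge1$. Since $\phi(q)<N$, we have $\log q\le3L$. Lemma \ref{nec} with $Q=q$ gives
\[
\mu\le\frac{(4L)^r}{r!\,\prod_{p\mid q}\log p}.
\]
If $r\le L/\log^2L$, this is $\exp(O(L/\log L))$. Otherwise
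\[
\prod_{p\mid q}\log p\ge\prod_{i=1}^r\log(i+1)\ge(h_4\log L)^r,
\]
and so $\mu\le(h_5L/\log L)^r/r!\le\exp(h_5L/\log L)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ap} T. M. Apostol, Resultants of cyclotomic polynomials, \emph{Proc. Amer. Math. Soc.} 24 (1970), 457--462.

\bibitem{Ba} L. Babai, On Lov\'asz' lattice reduction and the nearest lattice point problem, \emph{Combinatorica} 6 (1986), 1--13.

\bibitem{BH} A. Barvinok and J. A. Hartigan, Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes, \emph{Adv. in Appl. Math.} 45 (2010), 252--289.

\bibitem{BP} A. Bloch and G. P\'olya, On the roots of certain algebraic equations, \emph{Proc. London Math. Soc.} (2) 33 (1932), 102--114.

\bibitem{BV} E. Bombieri and J. D. Vaaler, Polynomials with low height and prescribed vanishing, in \emph{Analytic Number Theory and Diophantine Problems}, Progr. Math. 70, Birkh\"auser, 1987, 53--73.

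\bibitem{BEK} P. Borwein, T. Erd\'elyi and G. K\'os, Littlewood-type problems on $[0,1]$, \emph{Proc. London Math. Soc.} (3) 79 (1999), 22--46.

\bibitem{BM} P. Borwein and M. J. Mossinghoff, Newman polynomials with prescribed vanishing and integer sets with distinct subset sums, \emph{Math. Comp.} 72 (2003), 787--800.

\bibitem{Bo} D. W. Boyd, On a problem of Byrnes concerning polynomials with restricted coefficients, \emph{Math. Comp.} 66 (1997), 1697--1703.

\bibitem{BGPW} J. Buhler, S. Golan, R. Pratt and S. Wagon, Littlewood polynomials, spectral-null codes, and equipowerful partitions, arXiv:1912.03491.

\bibitem{Do} E. Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial, \emph{Acta Arith.} 34 (1979), 391--401.

\bibitem{FG} G. A. Freiman and B. L. Granovsky, Clustering in coagulation-fragmentation processes, random combinatorial structures and additive number systems: Asymptotic formulae and limiting laws, \emph{Trans. Amer. Math. Soc.} 357 (2005), 2483--2507.

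\bibitem{FL} G. Freiman and S. Litsyn, Asymptotically exact bounds on the size of high-order spectral-null codes, \emph{IEEE Trans. Inform. Theory} 45 (1999), 1798--1807.

\bibitem{Kh} A. Ya. Khinchin, \emph{Mathematical Foundations of Quantum Statistics}, Graylock Press, 1960.

\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, \emph{Geom. Funct. Anal.} 27 (2017), 919--972.

\bibitem{OP} A. M. Odlyzko and B. Poonen, Zeros of polynomials with $0,1$ coefficients, \emph{Enseign. Math.} 39 (1993), 317--348.

\end{thebibliography}

\end{document}
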